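\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\cj}[2]{{}^{#1}#2}

\title{A short proof of the Labru\`ere--Paris presentations\\ of punctured mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labru\`ere and Paris presented the mapping class group of every compact oriented surface of positive genus, with any number of boundary components and punctures, as a quotient of an Artin group. We give a short proof of their theorem. Like theirs, it starts from Matsumoto's presentation for one boundary component and no puncture. It uses no computer calculation and does not pass through presentations of the pure mapping class groups.
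\end{abstract}

\section{Introduction}

To a compact connected oriented surface $F$ and a finite set $\PP$ of interior points, the \emph{punctures}, one attaches the \emph{punctured mapping class group} $\M(F,\PP)$. Its elements are the isotopy classes of homeomorphisms which respect the orientation, restrict to the identity on $\partial F$, and permute the punctures. We write $F_{g,r}$ when the genus is $g$ and there are $r$ boundary components, and $\PP_n$ for a set of punctures $P_1,\dots,P_n$.

Let $\Gamma$ be a Coxeter graph whose edges are unlabelled or labelled $4$. The \emph{Artin group} $A(\Gamma)$ has one generator for each vertex. Two generators $s,s'$ commute if they are not adjacent, they \emph{braid} ($ss's=s'ss'$) if they span an unlabelled edge, and they satisfy $(ss')^2=(s's)^2$ if they span an edge labelled $4$. When a set $X$ of vertices spans a graph with finite Coxeter group, its \emph{fundamental element} $\Delta(X)\in A(\Gamma)$ is given by any reduced word for the longest element of that group \cite{BS}.

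Building on the work of Hatcher and Thurston \cite{HT}, Wajnryb \cite{W} found a small presentation of $\M(F_{g,1})$, and Matsumoto \cite{M} rewrote its relations as equalities between powers of fundamental elements. Gervais \cite{G} gave a presentation of another kind for all the groups $\M(F_{g,r})$ with $g\ge1$. Benvenuti \cite{Ben} and Hirose \cite{H} obtained presentations from actions on complexes of curves. Labru\`ere and Paris \cite{LP} extended Matsumoto's presentation to all the groups $\M(F_{g,r},\PP_n)$ with $g\geq 1$. They compute presentations of three kinds of group extensions and convert them to the desired form. This involves twenty-nine auxiliary families of relations, and four identities in Artin groups which are checked by computer.

We prove the same theorem from the same starting point, without computing a presentation of any extension. Inside the abstractly presented group we find, for each puncture, a subgroup which maps onto the free group of pushes of that puncture and needs no more generators than this free group. The two are then isomorphic, and a count of cosets finishes the argument. Relations other than the Artin relations enter only for the first two punctures, and each of them has a simple meaning (Lemma~\ref{basic} and formula \eqref{omega}).

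Several ingredients have precedents. Gervais \cite[Section 3]{G} also works with generators of a point-pushing subgroup inside an abstract group. Induction through the stabilizer of one point is the classical method for braid groups \cite{C}, applied to surface braid groups in \cite{Bel}. The elements $e_j$ below, and the action of a chain of generators on them, come from the decomposition of the Artin group of type $D$ as a semidirect product, due to Perron and Vannier \cite{PV} and made explicit by Crisp and Paris \cite{CP}. The passages from a puncture to a boundary component, and from $F_{g,1}$ to $F_{g,0}$, are already short in \cite{LP}, and there we follow the same ideas. No result of \cite{LP} is assumed.

Section 2 collects what we use, namely textbook facts and Matsumoto's presentation. The two parts of the theorem are stated in Section 3 as Theorems~\ref{main} and~\ref{closed}, and are proved in Subsections 3.1 and 3.2.

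\section{Preliminaries}

\subsection{Dehn twists and braid twists}

We compose maps from right to left and write $\cj hw=hwh^{-1}$. One letter denotes both a simple closed curve and the right Dehn twist along it, or both an arc joining two punctures and the right braid twist (half twist) along it. The following facts are in \cite[Chapters 3, 5 and 9]{FM}.

The twist along the boundary of a disk with at most one puncture is trivial. Twists along disjoint curves or arcs commute. Two curves which cross once braid, and so do two arcs which meet only in one common endpoint. If $\delta,\epsilon_1,\epsilon_2,\epsilon_3$ bound a four-holed sphere, we have the \emph{lantern relation}
\begin{equation}\label{lantern}
\delta\,\epsilon_1\epsilon_2\epsilon_3=\epsilon_1'\epsilon_2'\epsilon_3',
\end{equation}
where $\epsilon_i'$ is a suitable curve in this sphere bounding a pair of pants with $\delta$ and $\epsilon_i$.

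The \emph{standard annulus} $Z_m=[0,m]\times S^1$ comes with the curves $a_i=\{i\}\times S^1$ for $0\le i\le m$ and the points $Q_i=(i-\frac12,-1)$ for $1\le i\le m$. Regard these points as punctures, and let $\tau_i$ be the segment from $Q_i$ to $Q_{i+1}$. The lantern relation between $a_{i-1}$ and $a_{i+1}$ reads $\tau_i^2\cdot a_i\cdot\tau_ia_i\tau_i^{-1}=a_{i-1}a_{i+1}$. The right side commutes with $\tau_i$, so
\begin{equation}\label{half}
(\tau_ia_i)^2=(a_i\tau_i)^2=a_{i-1}a_{i+1}.
\end{equation}

\subsection{Exact sequences}

Suppose that $F$ has positive genus and $\chi(F\setminus\PP)<0$. Let $D\subset F\setminus\PP$ be a small open disk with center $Q$, and let $\M_Q(F,\PP)$ be the stabilizer of $Q$ in $\M(F,\PP\cup\{Q\})$. Birman's sequence and the capping sequence \cite[Theorem 4.6 and Proposition 3.19]{FM} are the exact sequences
\begin{gather}
1\to\pi_1(F\setminus\PP,Q)\to\M_Q(F,\PP)\to\M(F,\PP)\to1,\label{birman}\\
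1\to\mathbb Z\to\M(F\setminus D,\PP)\to\M_Q(F,\PP)\to1.\label{cap}
\end{gather}
In \eqref{birman} a loop is sent to the \emph{push} of $Q$ along it. The push along a simple loop is $\epsilon^{-1}\epsilon'$, where $\epsilon,\epsilon'$ bound an annular neighborhood of the loop. In \eqref{cap} the kernel is generated by the twist along $\partial D$.

We also use the Hopf property of free groups: a surjection from a group with $N$ generators onto a free group of rank $N$ is an isomorphism.

\subsection{Fundamental elements and their images}

For elements $w,s_1,\dots,s_k$ of a group, put
\[
J(w;s_1,\dots,s_k)=w\cdot(s_1ws_1)\cdot(s_2s_1ws_1s_2)\cdots(s_k\cdots s_1\,w\,s_1\cdots s_k).
\]
Let $s_1,\dots,s_k$ be an unlabelled path. Attach to $s_1$ either a vertex $s$ by an unlabelled edge (type $A$), or a vertex $s$ by an edge labelled $4$ (type $B$), or two vertices $s,s'$ by unlabelled edges (type $D$, with $D_3=A_3$). Then
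\begin{equation}\label{delta}
\begin{aligned}
\Delta^2(s,s_1,\dots,s_k)&=J(s^2;s_1,\dots,s_k)&&\text{in type }A_{k+1},\\
\Delta(s,s_1,\dots,s_k)&=J(s;s_1,\dots,s_k)&&\text{in type }B_{k+1},\\
\Delta(s,s',s_1,\dots,s_k)&=J(ss';s_1,\dots,s_k)&&\text{in type }D_{k+2}.
\end{aligned}
\end{equation}
The first line is the usual expression for the full twist in a braid group. The other two words represent the longest signed permutations, and their lengths $(k+1)^2$ and $(k+1)(k+2)$ are the numbers of reflections, so they are reduced.

Curves \emph{realize} an unlabelled graph if adjacent ones cross once and the others are disjoint. A \emph{chain} realizes a path. For a chain with an odd number of curves, the \emph{chain relation} says that $\Delta^2$ is the product of the twists along the two boundary curves of a regular neighborhood \cite[Proposition 4.12]{FM}. We need its analogues in types $B$ and $D$, which are found in \cite{LP} and \cite{M} respectively. We derive the second from the first by the covering argument commonly used for the chain relation.

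\begin{lemma}\label{images}
{\rm(i)} In the standard annulus, $J(a_1;\tau_1,\dots,\tau_{m-1})=a_0^{m-1}a_m$.

{\rm(ii)} Let the curves $s,s',s_1,\dots,s_k$ realize $D_{k+2}$, and let $N$ be a regular neighborhood of their union. Let $d$ be a boundary curve of $N$ which bounds a pair of pants in $N$ with $s$ and $s'$. Let $\omega$ be the product of the twists along the other boundary curves; there are two of them if $k$ is even and one if $k$ is odd. Then
\[
\Delta(s,s',s_1,\dots,s_k)=d^{k/2}\omega\quad(k\text{ even}),\qquad
\Delta^2(s,s',s_1,\dots,s_k)=d^{k}\omega\quad(k\text{ odd}).
\]
\end{lemma}

\begin{proof}
(i) Put $t_i=a_{i-1}^{-1}a_i$. By \eqref{half}, $\tau_it_i\tau_i=t_{i+1}$. Since $a_0$ is central, the successive factors of $J$ are $a_0t_1,\dots,a_0t_m$.

(ii) We may identify $N$ with the double cover of $Z_{k+1}$ which is branched at the $Q_i$ and connected over $a_0$. The preimages of $a_0$, $a_1$ and $\tau_i$ are $d$, $s\cup s'$ and $s_i$. Lifting is a homomorphism on the group of classes having a lift which fixes $\partial N$ pointwise. It sends $\tau_i$ to $s_i$. For odd $i$ it sends $a_i$ to the product of the twists along the two curves above $a_i$, and for even $i$ it sends $a_i^2$ to the twist along the single curve above $a_i$. Now lift the equality (i) if $k$ is even, and its square if $k$ is odd.
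\end{proof}

\subsection{Matsumoto's presentation}

View $F_{g,1}$ as a regular neighborhood of a chain $a_0,b_1,\dots,b_{2g-1}$. If $g\ge2$, let $c$ be a boundary curve of a regular neighborhood of $a_0\cup b_1\cup b_2$. It crosses $b_3$ once and misses the rest of the chain. The curves $a_0,b_2,c$ bound a pair of pants $Y$, which becomes a disk when cut along $b_1$ and $b_3$. If $g=1$, put $Y=\emptyset$. Let $\Gamma_g$ be the path $x_0,y_1,\dots,y_{2g-1}$, with a further vertex $z$ joined to $y_3$ if $g\ge2$.

\begin{theorem}[Matsumoto \cite{M}]\label{mat}
Let $g\ge1$. The assignment $x_0\mapsto a_0$, $y_j\mapsto b_j$, $z\mapsto c$ identifies $\M(F_{g,1})$ with the quotient of $A(\Gamma_g)$ by the relations
\begin{align}
\Delta^4(y_1,y_2,y_3,z)&=\Delta^2(x_0,y_1,y_2,y_3,z)&&\text{if }g\ge2,\tag{R1}\\
\Delta^2(y_1,\dots,y_5,z)&=\Delta(x_0,y_1,\dots,y_5,z)&&\text{if }g\ge3.\tag{R2}
\end{align}
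\end{theorem}

\section{The presentation}

Let $g\ge1$ and $r,n\ge0$. Put $\ell=r+1$ if $n\ge1$, and $\ell=r$ if $n=0$. The graph $\Gamma_{g,r,n}$ is obtained from $\Gamma_g$ by adding
\begin{itemize}
\item vertices $x_1,\dots,x_\ell$, each joined to $y_1$;
\item isolated vertices $u_1,\dots,u_r$;
\item if $n\ge2$, a path $v_1,\dots,v_{n-1}$, with $v_1$ joined to $x_{r+1}$ by an edge labelled $4$.
\end{itemize}
We use the abbreviations
\begin{align*}
X_{ij}&=\Delta^{-1}(x_{i+1},x_j,y_1)\,x_i\,\Delta(x_{i+1},x_j,y_1),\\
\Omega_i&=\Delta(x_i,x_{i+1},y_1,y_2,y_3,z)\,\Delta^{-2}(x_{i+1},y_1,y_2,y_3,z),\\
\Theta_i&=\Delta(x_0,x_i,x_{i+1},y_1)\,\Delta^{-2}(x_0,x_{i+1},y_1)\quad(i\ge1),\qquad\Theta_0=1.
\end{align*}

\begin{theorem}[Labru\`ere--Paris]\label{main}
For $g\ge1$ and $r,n\ge0$, the group $\M(F_{g,r+1},\PP_n)$ is isomorphic to the quotient $G(g,r,n)$ of $A(\Gamma_{g,r,n})$ by {\rm(R1)}, {\rm(R2)} and
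\begin{align}
x_kX_{ij}&=X_{ij}x_k&&\text{if }0\le k<j<i<\ell,\tag{R3}\\
y_2X_{ij}&=X_{ij}y_2&&\text{if }0\le j<i<\ell,\ g\ge2,\tag{R4}\\
u_{i+1}&=\Omega_i\Theta_i^{-1}&&\text{if }0\le i<r,\ g\ge2,\tag{R5, R6}\\
\Delta(x_r,x_{r+1},y_1,v_1)&=\Delta^2(x_{r+1},y_1,v_1)&&\text{if }n\ge2,\tag{R7}\\
\Omega_r&=\Theta_r&&\text{if }n\ge1,\ g\ge2.\tag{R8}
\end{align}
\end{theorem}

The labels are those of \cite{LP}, where (R5) is the case $i=0$, and (R8) is called (R8a) for $r=0$ and (R8b) for $r\ge1$. The index $\ell$ makes explicit that, when there is no puncture, the vertex $x_{r+1}$ and the relations involving it are absent.

\begin{theorem}[Labru\`ere--Paris]\label{closed}
For $g,n\ge1$, the group $\M(F_{g,0},\PP_n)$ is isomorphic to the quotient of $G(g,0,n)$ by the following relations, in which $\Delta(\emptyset)=1$:
\begin{align}
x_0^{2g-n-2}\Delta(x_1,v_1,\dots,v_{n-1})&=\Delta^2(z,y_2,\dots,y_{2g-1})&&\text{if }g\ge2,\tag{R9a}\\
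x_0^n&=\Delta(x_1,v_1,\dots,v_{n-1})&&\text{if }g=1,\tag{R9b}\\
\Delta^4(x_0,y_1)&=\Delta^2(v_1,\dots,v_{n-1})&&\text{if }g=1.\tag{R9c}
\end{align}
\end{theorem}

Here are the twists which correspond to the generators. Embed $Z_{r+n}$ in $F_{g,1}$ as a collar of $a_0$, on the side opposite to $Y$. We require that it meet $b_1$ in $[0,r+n]\times\{1\}$ and miss $c$ and the other $b_j$. Let $d_i$ be a small circle around $Q_i$. Removing the open disks bounded by $d_1,\dots,d_r$ gives $F=F_{g,r+1}$. The punctures are $P_i=Q_{r+i}$, and from now on $\tau_i$ is the segment from $P_i$ to $P_{i+1}$. By Subsection 2.1, the assignment
\[
x_i\mapsto a_i,\qquad y_j\mapsto b_j,\qquad z\mapsto c,\qquad u_i\mapsto d_i,\qquad v_i\mapsto\tau_i
\]
defines a homomorphism $\rho:A(\Gamma_{g,r,n})\to\M(F,\PP_n)$.

\subsection{Proof of Theorem \ref{main}}

We first rewrite the relations and check that $\rho$ respects them (Lemmas~\ref{basic} and~\ref{hold}). We then construct the subgroups announced in the introduction (Lemmas~\ref{first} and~\ref{next}) and compare them with the groups of pushes (Proposition~\ref{punct}). The theorem follows by induction on $r$.

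\begin{lemma}\label{basic}
Let $x,x'$ be commuting elements of a group, both of which braid with $y$. Put $t=x^{-1}x'$ and $e=\cj yt$.

{\rm(i)} We have $\cj xe=t^{-1}e$, and this element commutes with $y$.

{\rm(ii)} Let $p,q$ braid with $y$, and commute with $x$, with $x'$ and with each other. Then
\[
[\,q,\ \Delta^{-1}(x',p,y)\,x\,\Delta(x',p,y)\,]=1
\iff[\,y,\ \cj{q^{-1}pt}y\,]=1
\iff[\,q,\ \cj ep\,]=1.
\]

{\rm(iii)} Let $v$ commute with $x$ and $y$ and satisfy $(x'v)^2=(vx')^2$. Then $x''=x^{-1}(x'v)^2$ commutes with $x,x',v$, and
\[
\Delta(x,x',y,v)=\Delta^2(x',y,v)\iff x''\text{ braids with }y.
\]
\end{lemma}

\begin{proof}
If $s$ braids with $y$, then $\cj ys=\cj{s^{-1}}y$ and $\cj{y^{-1}}s=\cj sy$.

(i) Conjugation by $xy$ takes the commuting elements $x,x'$ to $y,\ t^{-1}yt$. So it takes $t=x'x^{-1}$ to $t^{-1}yty^{-1}=t^{-1}e$, which commutes with $y$.

(ii) Since $\Delta(x',p,y)=x'p\cdot yx'py$, the first pair is $(q,\ \cj{y^{-1}p^{-1}t^{-1}}y)$. Conjugation by $pty$ takes it to $(\cj{q^{-1}pt}y,\ y)$. Conjugation by $yq$ takes the latter to $(\cj{ytp}y,\ q)=(\cj ep,\ q)$.

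(iii) The first claim is clear. By \eqref{delta}, the equality on the left says that the last factor of $J(v;x',y,x)$ equals $J(v;x',y)$, that is,
\[
xy\,(x'vx')\,yx=v\,(x'vx')\,y\,(x'vx')\,y.
\]
Substitute $x'vx'=xx''v^{-1}$ and use $xyx=yxy$. The two sides become $x\,(yx''y)\,xyv^{-1}$ and $x\,(x''yx'')\,xyv^{-1}$.
\end{proof}

\begin{lemma}\label{hold}
The map $\rho$ induces a homomorphism $\rho_{r,n}:G(g,r,n)\to\M(F,\PP_n)$.
\end{lemma}

\begin{proof}
The relations (R1) and (R2) hold in a regular neighborhood of $Y\cup a_0\cup b_1\cup\dots\cup b_{2g-1}$, by Theorem~\ref{mat}. By Lemma~\ref{basic}(iii) and \eqref{half}, the relation (R7) says that $a_{r+2}$ braids with $b_1$, which is true.

By Lemma~\ref{basic}(ii), the relations (R3) and (R4) say that $b_1$ commutes with the twist along $w(b_1)$, where $w=q^{-1}a_ja_i^{-1}a_{i+1}$ and $q$ is $a_k$ or $b_2$. The curve $b_1$ crosses $q,a_j,a_i,a_{i+1}$ in this cyclic order. Embed a neighborhood of these five curves in $(\mathbb R/\mathbb Z)^2$, with $b_1$ horizontal at height $0$ and the others vertical. The signs in $w$ alternate, so $w(b_1)$ is the graph of a function which goes back and forth between the heights $0$ and $1$. Compressing its values slightly into $(0,1)$ makes it disjoint from $b_1$.

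Finally, let $g\ge2$. Let $\sigma_i$ be the boundary of the disk $(0,i)\times(S^1\setminus\{1\})$, slightly shrunk. It surrounds $Q_1,\dots,Q_i$, and we put $\sigma_0=1$. Consider the chain $a_{i+1},b_1,b_2,b_3,c$ and, if $i\geq1$, the chain $a_{i+1},b_1,a_0$. A regular neighborhood of either chain has $\sigma_{i+1}$ as one of its two boundary curves. Adding $a_i$ to the chain replaces this curve by $\sigma_i$ and $d_{i+1}$, and leaves the other one unchanged. The chain relation and Lemma~\ref{images}(ii), with $k=4$ and $k=2$, give
\[
\rho(\Omega_i)=d_{i+1}^2\,\sigma_i\sigma_{i+1}^{-1},\qquad
\rho(\Theta_i)=d_{i+1}\,\sigma_i\sigma_{i+1}^{-1}.
\]
The second formula also holds for $i=0$, since $\sigma_1=d_1$. Hence $\rho(\Omega_i\Theta_i^{-1})=d_{i+1}$. This proves (R5) and (R6). It also proves (R8), because $d_{r+1}$ surrounds a single puncture.
\end{proof}

Now fix $n\ge1$ and work in $G(g,r,n)$. For $0\le m\le n$, let $G_m$ be the subgroup generated by the vertices of $\Gamma_{g,r,m}$. Put $x=x_r$, $x'=x_{r+1}$ and $t=x^{-1}x'$. Then $G_1=\langle G_0,x'\rangle$. For $m\ge1$ we have $G_{m+1}=\langle G_m,v_m\rangle$, and $v_m$ commutes with $G_{m-1}$. Define
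\[
e_0=t,\qquad e_j=\cj{y_j}e_{j-1}\quad(1\le j\le2g-1),\qquad f_i=\cj{x_i}e_1\quad(0\le i<r),
\]
\[
K_1=\langle e_0,\dots,e_{2g-1},f_0,\dots,f_{r-1}\rangle,\qquad
K_{m+1}=\langle v_m^2,\ \cj{v_m}K_m\rangle\quad(1\le m<n).
\]
Thus $K_m$ is a subgroup of $G_m$ generated by $2g+r+m-1$ elements.

Let $C$ be the subgroup generated by the vertices of $\Gamma_{g,r,0}$ other than $y_1$. We shall use twice the following remark:
\begin{equation}\label{orbit}
\text{$C$ commutes with $x$ and $x'$, and $e_1,\dots,e_{2g-1},f_0,\dots,f_{r-1}$ are $C$-conjugates of $e_1$.}
\end{equation}

\begin{lemma}\label{first}
The subgroup $K_1$ is normal in $G_1$.
\end{lemma}

\begin{proof}
Call a pair $(s,w)$ \emph{good} if $s$ commutes with $w^{-1}\cdot\cj sw$. In that case $s$ normalizes $\langle w,\cj sw\rangle$. By Lemma~\ref{basic}(i), the pair $(y_1,e_0)$ is good. If $(s,w)$ is good, and $s'$ braids with $s$ and commutes with $w$, then conjugation by $ss'$ shows that $(s',\cj sw)$ is good. Hence the pairs $(y_j,e_{j-1})$, the pairs $(x_i,e_1)$ with $i<r$, and, if $g\ge2$, the pair $(z,e_3)$ are good.

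Suppose that $q$ precedes $p$ in the list $y_2,x_0,\dots,x_{r-1}$ (omit $y_2$ if $g=1$). By (R3), (R4) and Lemma~\ref{basic}(ii), $q$ commutes with $e_1pe_1^{-1}$. As $q$ also commutes with $p$,
\begin{equation}\label{cyc}
q\text{ commutes with }\cj pe_1\cdot e_1^{-1},\qquad
p\text{ commutes with }e_1^{-1}\cdot\cj qe_1.
\end{equation}
We check that each generator of $G_1$ normalizes $K_1$. This is clear for the $u_i$, which are central.

\smallskip
$\bullet$ \emph{The generators $x$ and $x'$.} By Lemma~\ref{basic}(i) and \eqref{orbit}, conjugation by $x$ fixes $t$ and multiplies each of the other generators of $K_1$ on the left by $t^{-1}$. So $x$ normalizes $K_1$, and so does $x'=xt$.

\smallskip
$\bullet$ \emph{The generator $x_i$, $i<r$.} It normalizes $\langle e_1,f_i\rangle$ and commutes with $e_0$. By \eqref{cyc} it commutes with $f_ke_1^{-1}$ for $k>i$, with $e_1^{-1}f_k$ for $k<i$, and with $e_1^{-1}e_k=\cj{y_k\cdots y_3}(e_1^{-1}e_2)$ for $k\ge2$. All these elements together generate $K_1$.

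\smallskip
$\bullet$ \emph{The generator $y_j$.} It normalizes $\langle e_{j-1},e_j\rangle$, and it commutes with $e_k$ for $k<j-1$. It commutes with $e_k$ for $k>j$, because $y_j(y_k\cdots y_1)=(y_k\cdots y_1)y_{j+1}$ and $y_{j+1}$ commutes with $t$. In the same way $y_1$ commutes with $f_i$, because $y_1(x_iy_1)=(x_iy_1)x_i$. Lastly, $y_2$ commutes with $f_ie_1^{-1}$ by \eqref{cyc}, and $y_j$ commutes with $f_i$ for $j\ge3$.

\smallskip
$\bullet$ \emph{The generator $z$.} We now know that $K_1$ is a normal subgroup of the group $E$ generated by all the $x_i$ and $y_j$. In $E/K_1$ we have $x=x'$. Hence $K_1$ contains $\Theta_r$, which is $1$ or $J(xx';y_1,x_0)\,J(x'^2;y_1,x_0)^{-1}$. By (R8) it contains $\Omega_r$. Separating the last factors of the two products $J$ which make up $\Omega_r$, we get
\begin{equation}\label{omega}
\Omega_r=J(xx';y_1,y_2,y_3)\cdot(\cj ze_3)^{-1}\cdot J(x'^2;y_1,y_2,y_3)^{-1}.
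\end{equation}
So $\cj ze_3$ lies in $E$ and is trivial in $E/K_1$; that is, $\cj ze_3\in K_1$. Since $(z,e_3)$ is good, $\cj{z^{-1}}e_3\in K_1$ too. For $k\ge4$ it follows that $\cj{z^{\pm1}}e_k=\cj{y_k\cdots y_4z^{\pm1}}e_3\in K_1$. The remaining generators $e_0,e_1,e_2,f_i$ commute with $z$.
\end{proof}

\begin{lemma}\label{next}
Let $1\le m\le n$.

{\rm(i)} The group $G_{m-1}$ normalizes $K_m$, so that $H_m=K_mG_{m-1}$ is a subgroup of $G_m$.

{\rm(ii)} The group $G_m$ is the union of the cosets $H_m\,v_{m-1}v_{m-2}\cdots v_i$ for $1\le i\le m$, the product being empty for $i=m$.
\end{lemma}

\begin{proof}
For $m=1$ both statements follow from Lemma~\ref{first} and $x'=tx$. We pass from $m$ to $m+1$, and write $v=v_m$. Note that $K_{m+1}$ is generated by $v^2$ and the elements $vwv$, where $w$ runs through the generators of $K_m$.

(i) The group $G_{m-1}$ normalizes $K_m$ and commutes with $v$, so it normalizes $K_{m+1}$. One generator of $G_m$ remains, namely $x'$ if $m=1$ and $v_{m-1}$ if $m\ge2$.

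Let $m=1$. Put $t'=vtv$ and $e'=ve_1v=\cj{y_1}t'$. The element $x''$ of Lemma~\ref{basic}(iii) equals $x't'=t'x'$. It commutes with $v$, and by (R7) it braids with $y_1$. So Lemma~\ref{basic}(i) applies to the pair $x',x''$, and
\[
\cj{x'}t'=t',\qquad\cj{x'}e'=t'^{-1}e',\qquad\cj{x'}(v^2)=t'^{-1}v^2t'.
\]
Thus $x'$ normalizes $L=\langle v^2,t',e'\rangle$. Now $C$ commutes with $v$ and normalizes $K_2$. By \eqref{orbit}, $K_2$ is generated by the $C$-conjugates of $L$, and $x'$ normalizes each of them.

Let $m\ge2$ and $s=v_{m-1}$. The group $K_{m+1}$ is generated by $v^2$, $vs^2v$ and $\cj{vs}K_{m-1}$. Since $v$ commutes with $K_{m-1}$, the element $s=\cj{vs}v$ commutes with $\cj{vs}K_{m-1}$. By the braid relation, $s$ commutes with $vs^2v$, and $s^{-1}v^2s=(vs^2v)v^{-2}$. So $s$ normalizes $K_{m+1}$.

(ii) Let $U$ be the union of the cosets $H_{m+1}v_m\cdots v_i$ for $1\le i\le m+1$. We have $\cj vH_m\subset H_{m+1}$, so the inductive hypothesis gives $U=H_{m+1}\cup H_{m+1}vG_m$. Hence $UG_m=U$. Right multiplication by $v$ exchanges the cosets $H_{m+1}$ and $H_{m+1}v$, since $v^2\in H_{m+1}$. It fixes the other cosets, since $(v_m\cdots v_i)v_m=v_{m-1}(v_m\cdots v_i)$ for $i<m$. Therefore $U=G_{m+1}$.
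\end{proof}

\begin{proposition}\label{punct}
If $\rho_{r,0}$ is an isomorphism, then so is $\rho_{r,n}$ for every $n\ge1$.
\end{proposition}

\begin{proof}
Write $\rho$ for $\rho_{r,n}$. In $F_{g,1}$, each of the sets $Z_{r+m}\cup Y\cup b_1\cup\dots\cup b_{2g-1}$, $0\le m\le n$, collapses onto the chain $a_0,b_1,\dots,b_{2g-1}$. Take nested regular neighborhoods of these sets and remove the $r$ disks. We obtain surfaces $S_0\subset\dots\subset S_n=F$, where $S_m$ is the union of $S_{m-1}$ and an annulus attached along one boundary curve. The only puncture in this annulus is $P_m$.

Put $M_m=\M(S_m,\PP_m)$. Extension by the identity maps $M_{m-1}$ to $M_m$ and splits the sequence \eqref{birman} for the point $P_m$. So $M_0\subset\dots\subset M_n$, and the stabilizer of $P_m$ in $M_m$ is
\[
\Pi_m\rtimes M_{m-1},\qquad\text{where }\Pi_m=\pi_1(S_m\setminus\PP_{m-1},P_m)\text{ is free of rank }2g+r+m-1.
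\]
We have $\rho(G_m)\subset M_m$. The natural map $G(g,r,0)\to G_0$ is onto, and its composite with $\rho$ is $\rho_{r,0}$. So $\rho:G_0\to M_0$ is an isomorphism.

\medskip\noindent\textbf{Assertion.} \emph{For $1\le m\le n$, the map $\rho$ sends $K_m$ isomorphically onto $\Pi_m$.}

\medskip
By the Hopf property it suffices to show that $\rho(K_m)=\Pi_m$. By Lemma~\ref{first}, $\rho(K_1)$ is generated by the $M_0$-conjugates of $\rho(t)=a_r^{-1}a_{r+1}$. This element is the push of $P_1$ along the nonseparating loop $\{r+\frac12\}\times S^1$. Enlarge $S_0$ by an isotopy until it contains this loop, with its boundary touching the loop at $P_1$ only. Then $\Pi_1=\pi_1(S_0,P_1)$, and conjugation by $M_0$ is the natural action. Since $g\ge1$, this group is generated by nonseparating simple loops. By the classification of surfaces, $M_0$ permutes these loops transitively up to orientation. Hence $\rho(K_1)=\Pi_1$.

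Next, $\tau_m^{-1}\Pi_{m+1}\tau_m$ is the group of pushes of $P_m$ in $S_{m+1}$. By van Kampen's theorem it is generated by $\Pi_m$ and the push along the loop which follows $\tau_m$, circles $P_{m+1}$ and returns. That push is $\tau_m^{\pm2}$. So $\Pi_{m+1}=\langle\tau_m^2,\cj{\tau_m}\Pi_m\rangle$, which is the recursion defining $K_{m+1}$. This proves the assertion.

\medskip
Suppose now that $\rho:G_{m-1}\to M_{m-1}$ is bijective. By the assertion, $\rho$ maps $H_m=K_mG_{m-1}$ bijectively onto the stabilizer of $P_m$ in $M_m$. It therefore maps the coset $H_mv_{m-1}\cdots v_i$ bijectively onto the set of elements of $M_m$ which send $P_i$ to $P_m$. These $m$ sets partition $M_m$, so $\rho:G_m\to M_m$ is bijective by Lemma~\ref{next}(ii). The proposition follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{punct} it suffices to show that $\rho_{r,0}$ is an isomorphism for all $r$. For $r=0$ this is Theorem~\ref{mat}. Assume it for $r$, so that $\rho_{r,1}$ is an isomorphism too.

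The element $u_{r+1}$ is central in $G(g,r+1,0)$. Setting it equal to $1$ gives exactly the presentation of $G(g,r,1)$; for $g\geq2$ the relation $u_{r+1}=\Omega_r\Theta_r^{-1}$ becomes (R8). On the other side, \eqref{cap} shows that $d_{r+1}$ generates an infinite cyclic subgroup of $\M(F_{g,r+2})$ with quotient $\M(F_{g,r+1},\PP_1)$. Thus $\rho_{r+1,0}$ maps $\langle u_{r+1}\rangle$ isomorphically onto $\langle d_{r+1}\rangle$, and induces the isomorphism $\rho_{r,1}$ between the quotients. So it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}

Take $r=0$ and identify $G(g,0,n)$ with $M=\M(F_{g,1},\PP_n)$. Let $\delta$ be the boundary curve of $F_{g,1}$, and form $F_{g,0}$ by gluing along $\delta$ a disk $D$ with center $Q$. Borrowing a term from \cite{LP}, we say that two curves $\epsilon,\epsilon'$ of $F_{g,1}$ form a \emph{spinning pair} if they are nonseparating in $F_{g,0}$ and bound with $\delta$ a pair of pants without punctures. By the classification of surfaces, $M$ permutes the spinning pairs transitively.

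The group $\pi_1(F_{g,0}\setminus\PP_n,Q)$ is generated by nonseparating simple loops, and the push along such a loop is the image of $\epsilon^{-1}\epsilon'$ for a spinning pair. By \eqref{birman} and \eqref{cap}, $\M(F_{g,0},\PP_n)$ is therefore the quotient of $M$ by the two relations
\begin{equation}\label{two}
\epsilon=\epsilon',\qquad\delta=1,
\end{equation}
where $(\epsilon,\epsilon')$ is any one spinning pair. We compare them with the relations of the theorem, using the equality $\Delta(x_1,v_1,\dots,v_{n-1})=a_0^{n-1}a_n$ of Lemma~\ref{images}(i).

Let $g\ge2$. A regular neighborhood of $c\cup b_2\cup\dots\cup b_{2g-1}$ has genus $g-1$ and two boundary curves. One is $a_0$, up to isotopy; call the other $a'$. By Lemma~\ref{images}(ii) with $k=2g-3$,
\[
\Delta^2(z,y_2,\dots,y_{2g-1})=a_0^{2g-3}a'.
\]
So (R9a) says that $a_n=a'$. The complement of the neighborhood is connected, since $a_0$ is nonseparating. By its Euler characteristic it is a pair of pants bounded by $a_0,a',\delta$, and it contains the collar $Z_n$ of $a_0$. Hence $(a_n,a')$ is a spinning pair, and (R9a) is the first relation in \eqref{two}.

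This relation implies the second. Indeed, move $Y$ by an isotopy of $F_{g,0}\setminus\PP_n$ until it contains $D$ in its interior. Removing $D$ leaves a four-holed sphere, and in its lantern relation \eqref{lantern} the three pairs $(\epsilon_i,\epsilon_i')$ are spinning pairs. So $\delta=1$ modulo (R9a).

Let $g=1$. Then $(a_0,a_n)$ is a spinning pair, and (R9b) says that $a_0=a_n$. The full twist $\Delta^2(v_1,\dots,v_{n-1})$ is the Dehn twist $\sigma$ along the boundary of a disk around $\tau_1\cup\dots\cup\tau_{n-1}$ (around $P_1$ if $n=1$). The chain relation for $a_0,b_1,a_n$ gives $J(a_0a_n;b_1)^2=\sigma\delta$. Modulo $a_0=a_n$, the left side is $\Delta^4(x_0,y_1)$ by \eqref{delta}, so (R9c) says that $\delta=1$. Thus (R9b) and (R9c) together are equivalent to \eqref{two}. \qed

\begin{thebibliography}{99}

\bibitem{Bel} P. Bellingeri, \emph{On presentations of surface braid groups}, J. Algebra 274 (2004), 543--563.

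\bibitem{Ben} S. Benvenuti, \emph{Finite presentations for the mapping class group via the ordered complex of curves}, Adv. Geom. 1 (2001), 291--321.

\bibitem{BS} E. Brieskorn, K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem{C} W.-L. Chow, \emph{On the algebraical braid group}, Ann. of Math. 49 (1948), 654--658.

\bibitem{CP} J. Crisp, L. Paris, \emph{Artin groups of type $B$ and $D$}, Adv. Geom. 5 (2005), 607--636.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{G} S. Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology 40 (2001), 703--725; arXiv:math/9811162.

\bibitem{HT} A. Hatcher, W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980), 221--237.

\bibitem{H} S. Hirose, \emph{A complex of curves and a presentation for the mapping class group of a surface}, Osaka J. Math. 39 (2002), 795--820.

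\bibitem{LP} C. Labru\`ere, L. Paris, \emph{Presentations for the punctured mapping class groups in terms of Artin groups}, Algebr. Geom. Topol. 1 (2001), 73--114; arXiv:math/9911063.

\bibitem{M} M. Matsumoto, \emph{A presentation of mapping class groups in terms of Artin groups and geometric monodromy of singularities}, Math. Ann. 316 (2000), 401--418.

\bibitem{PV} B. Perron, J.-P. Vannier, \emph{Groupe de monodromie g\'eom\'etrique des singularit\'es simples}, Math. Ann. 306 (1996), 231--245.

\bibitem{W} B. Wajnryb, \emph{A simple presentation for the mapping class group of an orientable surface}, Israel J. Math. 45 (1983), 157--174.

\end{thebibliography}

\end{document}
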